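\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\edo}{End}

\begin{document}

\title[Fixed subgroups are compressed: a proof by averaging]{Fixed subgroups are compressed in free and surface groups: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang, Ventura and Wu proved that the subgroup fixed by an arbitrary family of endomorphisms of the fundamental group of a compact surface is compressed. We give a short proof of this theorem, and of the stronger known fact that the subgroup is inert. The main step is to average a square-summable linear relation over the iterates of an endomorphism. We use no train tracks, no $\R$-trees, no Nielsen--Thurston classification, and no earlier theorem about fixed subgroups.
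\end{abstract}
\maketitle

\section{Introduction}

The rank $\rk(G)$ of a group $G$ is the least cardinality of a generating set. A subgroup of a free group or of a surface group can have much larger rank than the group itself, and a long line of work shows that fixed subgroups never do. The purpose of this note is to derive the main results of that line from one short argument.

We begin with the notation and with what is known. Write $\edo(G)$ for the set of endomorphisms of $G$ and, for $\phi\in\edo(G)$ and $\B\subseteq\edo(G)$, put
$$
\fix\phi=\{g\in G\mid \phi(g)=g\},\qquad
\fix\B=\bigcap_{\phi\in\B}\fix\phi,\qquad
\per\phi=\bigcup_{k\geqslant1}\fix\phi^k .
$$
All three are subgroups of $G$. The following terms come from~\cite{DV}.

\begin{defn}
A subgroup $H\leqslant G$ is \emph{inert} if $\rk(K\cap H)\leqslant\rk(K)$ for all $K\leqslant G$. It is \emph{compressed} if this inequality holds for those $K$ that contain $H$.
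\end{defn}

For an automorphism $\phi$ of a finitely generated free group $F$, Dyer--Scott~\cite{DS} showed that $\fix\phi$ is a free factor when $\phi$ has finite order. Bestvina--Handel~\cite{BH} used train tracks to prove Scott's conjecture that $\rk(\fix\phi)\leqslant\rk(F)$ in general. Shorter proofs of this bound were later found using $\R$-trees~\cite{GLL} and JSJ decompositions~\cite[\S8]{GL}. For families, the basic result extends the method of~\cite{BH} and fills a monograph.

\begin{thm}[Dicks--Ventura, \cite{DV}]\label{DV}
In a free group of finite rank, every family of injective endomorphisms has an inert fixed subgroup.
\end{thm}

Starting from this, and allowing arbitrary endomorphisms, Bergman~\cite{B} obtained $\rk(\fix\B)\leqslant\rk(F)$, and Martino--Ventura~\cite{MV} obtained compression.

By a \emph{surface group} we mean the fundamental group $G$ of a closed connected surface, orientable or not, and we write $\chi(G)$ for the Euler characteristic of the surface. Jiang--Wang--Zhang~\cite{JWZ} deduced the analogue of Scott's bound from the Nielsen--Thurston classification, and their work led to the next result.

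\begin{thm}[Wu--Zhang, \cite{WZ}]\label{WZ}
In a surface group with $\chi<0$, every family of automorphisms has an inert fixed subgroup.
\end{thm}

Our subject is the following theorem.

\begin{thm}[Zhang--Ventura--Wu, \cite{ZVW}]\label{ZVW}
If $\Sigma$ is any compact connected surface and $\B\subseteq\edo(\pi_1\Sigma)$, then $\fix\B$ is compressed in $\pi_1\Sigma$.
\end{thm}

The argument in~\cite{ZVW} is a reduction to four substantial results: Theorems~\ref{DV} and~\ref{WZ}, Bergman's theorem on equalizers of sections~\cite{B}, and its counterpart for surfaces~\cite{WZ}. Antol\'in--Jaikin-Zapirain~\cite{AJ} later introduced $L^2$-independent subgroups and proved that retracts are inert. Together with the known theorems for automorphisms, this improves ``compressed'' to ``inert'' in Theorem~\ref{ZVW}. Jaikin-Zapirain~\cite{J2} then showed that compression, inertia and $L^2$-independence coincide in free groups. The recent preprint~\cite{SR}, of which we have seen only excerpts, obtains independence of fixed subgroups over every field; it too appeals to~\cite{WZ}.

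We prove inertia directly, using none of these results. Here is the idea for an automorphism $\phi$ of a free group of rank $n$. Any $n+1$ elements $h_j$ satisfy a non-zero linear relation $\sum v_j\,dh_j=0$ among their Fox derivatives, with square-summable coefficients. If $\phi$ fixes the $h_j$, then it carries relations to relations. Averaging over the iterates of $\phi$ erases the part of the coefficients lying outside $\per\phi$. What remains is a relation inside $\per\phi$, and a basis of $\per\phi$ has no such relation. So $\rk(\per\phi)\leqslant n$. A count modulo $p$ takes us from $\per\phi$ to $\fix\phi$. The property proved along the way passes to arbitrary intersections, so families need no separate treatment.

Several ingredients are borrowed. Our notion of independence is a Hilbert space version of the one in~\cite{AJ}, and the implication from independence to inertia, like its application to non-injective maps, originates there. Lemma~\ref{luck} and its determinant argument are L\"uck's~\cite{L}. Inequalities like the one in Lemma~\ref{lift} are known, see~\cite{BLLS,J1}. Passing to an iterated image goes back to Imrich--Turner~\cite{IT}. Proposition~\ref{finite} also follows from~\cite{DS}; our proof combines almost invariant sets, as in the theory of ends, with the orbit counting of Smith theory. The step we believe to be new is Proposition~\ref{average}, an application of the idea of von Neumann's mean ergodic theorem, which takes the place of both train tracks and Nielsen--Thurston theory. We prove all of these statements. We quote only textbook facts on free groups and Hilbert spaces, and the classical facts listed at the start of Section~\ref{surface}.

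Section~\ref{free} treats free groups (Theorem~\ref{main free}). Section~\ref{surface} carries the argument over to surface groups (Theorem~\ref{main surface}) and deduces Theorem~\ref{ZVW} (Corollary~\ref{final}). We do not consider the results of~\cite{ZVW} on direct products.

\section{Fixed subgroups in free groups}\label{free}

The goal of this section is the following.

\begin{thm}\label{main free}
If $F$ is a free group of finite rank and $\B\subseteq\edo(F)$, then $\fix\B$ is inert in $F$.
\end{thm}

For a countable group $G$, let $\ell^2G$ be the real Hilbert space with orthonormal basis $G$. It is a $\Z G$-bimodule. For $H\leqslant G$ and $v\in(\ell^2G)^m$, let $v|_H$ be the result of replacing all coefficients outside $H$ by zero.

An $m\times n$ matrix $M$ over $\Z G$ defines a bounded operator $v\mapsto vM$ from $(\ell^2G)^m$ to $(\ell^2G)^n$. Let $\Pi$ be the orthogonal projection onto its kernel, let $e_j$ be the row with $1\in G$ in position $j$ and zeros elsewhere, and put
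$$
\nu_G(M)=\sum_{j=1}^m\langle e_j\Pi,e_j\rangle .
$$
The projection $\Pi$ commutes with left translations, and the translates of the $e_j$ form an orthonormal basis. Hence $\nu_G(M)=0$ exactly when $M$ is injective, and $\nu_G(M)=\dim(\ker M)/|G|$ when $G$ is finite. For a quotient $Q$ of $G$, we define $\nu_Q(M)$ using the image of $M$ over $\Z Q$.

\begin{lem}[L\"uck, \cite{L}]\label{luck}
If $N_0\geqslant N_1\geqslant\cdots$ are normal subgroups of finite index in $G$ with trivial intersection, then $\nu_{G/N_i}(M)\to\nu_G(M)$. In particular $\nu_G(M)\geqslant m-n$, so $M$ is not injective if $m>n$.
\end{lem}

\begin{proof}
Take $C\geqslant1$ larger than the square of the sum of the absolute values of all coefficients in $M$. Put $D=I-MM^*/C$, where $M^*$ is the adjoint matrix. Over every quotient $Q$ of $G$ we have $0\leqslant D\leqslant I$, so $t_s(Q)=\sum_j\langle e_jD^s,e_j\rangle$ decreases to $\nu_Q(M)$ as $s\to\infty$. If $Q$ is finite, the product of the non-zero eigenvalues $\lambda$ of $MM^*$ on $(\R Q)^m$ is a positive integer, being up to sign a coefficient of the characteristic polynomial. Therefore
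$$
\sum_{s\geqslant1}\frac{t_s(Q)-\nu_Q(M)}{s}
=\frac1{|Q|}\sum_\lambda\sum_{s\geqslant1}\frac{(1-\lambda/C)^s}{s}
=\frac1{|Q|}\sum_\lambda\log\frac C\lambda\leqslant m\log C .
$$
By monotonicity, $0\leqslant t_s(Q)-\nu_Q(M)\leqslant m\log C/\log s$ for all $s\geqslant 2$ and all finite $Q$. For fixed $s$ the entries of $D^s$ have finite support, so $t_s(G/N_i)=t_s(G)$ for large $i$. Now let $i\to\infty$ and then $s\to\infty$.
\end{proof}

\begin{lem}\label{lift}
Let $\beta\colon G\to E$ be an epimorphism of finitely generated groups, with $E$ residually finite. Suppose that $E$ has a subgroup $E_0$ of finite index such that $\beta^{-1}(E_0)$ is residually a finite $p$-group for every prime $p$; this holds whenever $G$ is free. Then $\nu_G(M)\leqslant\nu_E(M)$ for every matrix $M$ over $\Z G$.
\end{lem}

\begin{proof}
By Lemma~\ref{luck} for $E$, it suffices to prove $\nu_G(M)\leqslant\nu_{G/N}(M)$ for every normal subgroup $N$ of finite index in $G$ contained in $\beta^{-1}(E_0)$. Choose a prime $p$ such that the integer matrix by which $M$ acts on $\Z[G/N]^m$ has the same rank over $\F_p$ as over $\R$, and let $d$ be its nullity. The subgroups $N_0=N$, $N_{i+1}=N_i^p[N_i,N_i]$ are normal in $G$, have $p$-power index in $N$, and intersect trivially.

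All composition factors of the $N$-module $\F_p[N/N_i]$ are trivial. Inducing up to $G$, we obtain a filtration of the right $G$-module $\F_p[G/N_i]$ with $[N:N_i]$ factors, each isomorphic to $\F_p[G/N]$. So $M$ has nullity at most $[N:N_i]\,d$ on $\F_p[G/N_i]^m$, and hence also on $\R[G/N_i]^m$. This says that $\nu_{G/N_i}(M)\leqslant\nu_{G/N}(M)$, and Lemma~\ref{luck} for $G$ finishes the proof.
\end{proof}

Let $I_G$ be the augmentation ideal of $\Z G$. A \emph{relation in $G$} among $h_1,\dots,h_m\in G$ is a row $v\in(\ell^2G)^m$ such that
$$
\sum_j v_j\otimes(h_j-1)=0\quad\text{in the algebraic tensor product }\ \ell^2G\otimes_{\Z G}I_G .
$$
These rows form a linear subspace, invariant under left translation. An injective homomorphism $\phi\colon G\to G'$ extends to an isometric embedding $\ell^2G\to\ell^2G'$, and sends relations among the $h_j$ to relations among the $\phi(h_j)$.

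If the $h_j$ lie in $K=\langle x_1,\dots,x_n\rangle\leqslant G$, there is an $m\times n$ matrix $J$ over $\Z K$ with $h_j-1=\sum_iJ_{ji}(x_i-1)$, for instance a matrix of Fox derivatives. We call any such $J$ a \emph{Jacobian}. It satisfies
\begin{equation}\label{chain}
\sum_j v_j\otimes(h_j-1)=\sum_i(vJ)_i\otimes(x_i-1),
\end{equation}
so $v$ is a relation whenever $vJ=0$. If $G$ is free with basis $X$, then $I_G$ is a free left $\Z G$-module on $\{x-1\mid x\in X\}$, so distinct elements of $X$ have no non-zero relation in $G$. In particular, if $x_1,\dots,x_n$ is a basis of $G$, the relations among the $h_j$ are exactly the solutions of $vJ=0$.

\begin{lem}\label{basic}
Let $G$ be a free group of finite rank and $h_1,\dots,h_m\in L\leqslant G$.
\begin{itemize}
\item[(i)] The relations in $G$ among the $h_j$ form a closed subspace of $(\ell^2G)^m$.
\item[(ii)] Any such relation that is supported on $L$ is a relation in $L$.
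\end{itemize}
\end{lem}

\begin{proof}
Let $J$ be the Jacobian with respect to a basis of $G$. The relations form its kernel, which gives (i). For (ii), let $W\subseteq\ell^2G$ consist of the vectors supported on finitely many cosets $Lg$, so that $W\cong\ell^2L\otimes_{\Z L}\Z G$. Since $vJ=0$, the computation~\eqref{chain} shows that $\sum v_j\otimes(h_j-1)$ vanishes in
$$
W\otimes_{\Z G}I_G\cong\ell^2L\otimes_{\Z L}I_G .
$$
Choose representatives $t$ for the cosets $Lt$, including $t=1$. The map $lt\mapsto l$ induces a $\Z L$-linear retraction $I_G\to I_L$. So the sum vanishes in $\ell^2L\otimes_{\Z L}I_L$.
\end{proof}

\begin{defn}
A subgroup $H\leqslant G$ is \emph{independent in $G$} if, whenever $v$ is a relation in $G$ among elements of $H$, the row $v|_H$ is a relation in $G$ among the same elements.
\end{defn}

The first part of the next proposition explains the name. The freeness assumptions on $H$ are there for use in Section~\ref{surface}.

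\begin{prop}\label{formal}
Let $G$ be a free group of finite rank.
\begin{itemize}
\item[(i)] A free subgroup $H$ with basis $Y$ is independent in $G$ if and only if distinct elements of $Y$ have no non-zero relation in $G$.
\item[(ii)] Every independent free subgroup $H$ of $G$ is inert.
\item[(iii)] Every intersection of independent subgroups of $G$ is independent.
\item[(iv)] If $H$ is independent in $P$, and $P$ in $G$, then $H$ is independent in $G$.
\end{itemize}
\end{prop}

\begin{proof}
Let $H$ be free and independent, let $K\leqslant G$, and let $h_1,\dots,h_m$ be distinct elements of a basis of $L=K\cap H$. We claim that they have no non-zero relation $v$ supported on $K$. Otherwise, translate $v$ by an element of $K$ so that some $v_j$ has a non-zero coefficient at $1$. Then $v|_H$ is a non-zero relation supported on $L$. By Lemma~\ref{basic}(ii) it is a relation in $L$, which is impossible for basis elements.

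Taking $K=G$ gives the ``only if'' part of (i). If $K$ is generated by $r$ elements, the claim shows that a corresponding $m\times r$ Jacobian is injective on $(\ell^2K)^m$. As $K$ is residually finite, Lemma~\ref{luck} gives $m\leqslant r$. This proves (ii).

For the ``if'' part of (i), let $v$ be a relation among elements of $H$, and let $J$ be their Jacobian with respect to finitely many elements of $Y$. By~\eqref{chain} and the hypothesis, $vJ=0$. The entries of $J$ lie in $\Z H$, so $(v|_H)J=(vJ)|_H=0$.

In (iii), since $G$ is countable, we may assume that the intersection is $H=H_1\cap H_2\cap\cdots$. If $v$ is a relation among elements of $H$, then so is each $v|_{H_1\cap\dots\cap H_k}$. These rows converge to $v|_H$, and Lemma~\ref{basic}(i) applies.

In (iv), let $v$ be a relation in $G$ among elements of $H$. Then $v|_P$ is a relation in $G$, hence in $P$ by Lemma~\ref{basic}(ii). So $v|_H$ is a relation in $P$, hence in $G$.
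\end{proof}

We come to the main step.

\begin{prop}\label{average}
If $G$ is a free group of finite rank and $\phi\in\edo(G)$ is injective, then $P=\per\phi$ is independent in $G$.
\end{prop}

\begin{proof}
Regard $\phi$ as an isometry of $\ell^2G$ into itself, and put
$$
S_q=\frac1q\sum_{i=1}^q\phi^{\,i\cdot q!}.
$$
If $x\in P$, then $S_q(x)=x$ for large $q$. If $x\in G\setminus P$, its iterates are pairwise distinct because $\phi$ is injective, so $\|S_q(x)\|=q^{-1/2}$. Since $\|S_q\|\leqslant1$, it follows that $S_q(u)\to u|_P$ for every $u\in\ell^2G$.

Let $v$ be a relation among $h_1,\dots,h_m\in P$. For large $q$, the map $\phi^{q!}$ fixes every $h_j$, so $S_q(v)$ is a relation among the same elements. By Lemma~\ref{basic}(i), so is the limit $v|_P$.
\end{proof}

\begin{prop}\label{finite}
If $\phi$ is an automorphism of finite order of a free group $F$ of finite rank, then $H=\fix\phi$ is independent in $F$.
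\end{prop}

\begin{proof}
It suffices to show that $H^{\ab}\to F^{\ab}$ is injective. Indeed, $H$ then has a finite basis, with Jacobian $J$ relative to a basis of $F$. The image of $J$ under $F\to1$ is the matrix of $H^{\ab}\to F^{\ab}$, so it has independent rows. Hence $\nu_F(J)=0$ by Lemma~\ref{lift}, and Proposition~\ref{formal}(i) applies.

If a prime $p$ divides the order of $\phi$, then $\phi^p$ has smaller order, and $\phi$ acts on $\fix\phi^p$ with fixed subgroup $H$. By induction on the order, we may therefore assume that $\phi^p=\mathrm{id}$.

Let $T$ be the Cayley tree of $F$, and let $h\in H$ have non-zero class in $H^{\ab}/pH^{\ab}=H_1(H\backslash T;\F_p)$. Then there is an oriented edge $e$ of $T$ such that the signed number $c$ of times the path $[1,h]$ crosses the orbit $He$ is not divisible by $p$. Let $a\colon F\to\{0,1\}$ be the indicator function of the vertices on the side of $e$ to which it points. The difference $a(xg)-a(x)$ is the signed number of times $[1,g]$ crosses $x^{-1}e$. So for fixed $g$ it vanishes for all but finitely many $x$, and $\sum_{x\in H}(a(xh)-a(x))=c$. Define
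$$
f(x)=\prod_{i=0}^{p-1}a(\phi^i(x)),\qquad
\theta(g)=\sum_{x\in F}\big(f(xg)-f(x)\big).
$$
The sum has finitely many non-zero terms, and telescoping shows that $\theta\colon F\to\Z$ is a homomorphism. Moreover $f\circ\phi=f$, and $f=a$ on $H$. The summand in $\theta(h)$ is thus constant on $\phi$-orbits, and the orbits outside $H$ have size $p$. Hence $\theta(h)\equiv c\not\equiv0\pmod p$, and $h$ is non-trivial in $F^{\ab}$.

So the kernel $A$ of $H^{\ab}\to F^{\ab}$ lies in $pH^{\ab}$. As $F^{\ab}$ is torsion-free, $A=pA$. As $H^{\ab}$ is free abelian, $A=0$.
\end{proof}

\begin{cor}\label{injective}
If $\phi$ is an injective endomorphism of a free group $F$ of finite rank, then $\fix\phi$ is independent in $F$.
\end{cor}

\begin{proof}
By Propositions~\ref{average} and~\ref{formal}(ii), $P=\per\phi$ is independent and finitely generated. Hence $\phi|_P$ is an automorphism of finite order. Apply Proposition~\ref{finite} to it, and then Proposition~\ref{formal}(iv).
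\end{proof}

\begin{proof}[Proof of Theorem~\ref{main free}]
By Proposition~\ref{formal}(ii) and (iii), it suffices to show that $H=\fix\phi$ is independent in $F$ for each $\phi\in\edo(F)$. The ranks of the free groups $\phi^k(F)$ are non-increasing, so they stabilize. Free groups of finite rank are Hopfian, so for large $k$ the map $\phi$ restricts to an injective endomorphism of $E=\phi^k(F)$. Its fixed subgroup is $H$, which is therefore independent in $E$ by Corollary~\ref{injective}.

Let $h_1,\dots,h_m$ be a basis of $H$, with Jacobian $J$ relative to a basis $x_1,\dots,x_n$ of $F$. The epimorphism $\beta=\phi^k\colon F\to E$ fixes the $h_j$, so $\beta(J)$ is a Jacobian of the $h_j$ relative to the $\beta(x_i)$. Any $v\in(\ell^2E)^m$ with $v\beta(J)=0$ is thus a relation in $E$, and is zero by Proposition~\ref{formal}(i). Lemma~\ref{lift} now gives $\nu_F(J)\leqslant\nu_E(J)=0$. So the $h_j$ have no non-zero relation in $F$, and $H$ is independent in $F$.
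\end{proof}

\section{Fixed subgroups in surface groups}\label{surface}

We need the following classical facts about a surface group $G$ with $\chi(G)<0$.

\begin{itemize}
\item[(S1)] Subgroups of infinite index are free, and a subgroup of finite index $d$ is a surface group of Euler characteristic $d\chi(G)$ and rank $2-d\chi(G)$. Also, $G$ is residually finite~\cite{Hem}, hence Hopfian. Consequently, an endomorphism of $G$ either is an automorphism or has free image.
\item[(S2)] If $\chi(G)\leqslant-2$, then $G$ is residually free~\cite{BB,GB}, and so residually a finite $p$-group for every prime $p$.
\item[(S3)] The group $G$ is non-amenable. By Kesten's criterion~\cite{K}, for any generators $s_1,\dots,s_n$ there is a constant $C$ with $\|f\|^2\leqslant C\sum_{g,i}(f(g)-f(gs_i))^2$ for all $f\in\ell^2G$.
\item[(S4)] The group $G$ acts freely, properly and cocompactly by isometries on the hyperbolic plane, and faithfully on the boundary circle. Each $g\neq1$ has an axis, with cyclic stabilizer, and the attracting endpoints $g^+$ are dense in the circle. An automorphism $\phi$, being a quasi-isometry, induces a homeomorphism $\bar\phi$ of the circle~\cite[III.H.3]{BrH}, with $\bar\phi\circ g=\phi(g)\circ\bar\phi$ and $\bar\phi(g^+)=\phi(g)^+$.
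\end{itemize}

Take the standard one-relator presentation of $G$, with generators $x_1,\dots,x_n$. Its Cayley complex is a tiling of the plane by the translates of a polygon $\Delta$. Cellular chains give an exact sequence of left modules
$$
\Z G\xrightarrow{\ \rho\ }(\Z G)^n\longrightarrow I_G\longrightarrow0,
$$
where the row $\rho$ is the boundary of $\Delta$ and the $i$th basis vector is sent to $x_i-1$. Tensor this with $\ell^2G$ and use~\eqref{chain}. For elements with Jacobian $J$ relative to the $x_i$, we find that
\begin{equation}\label{rel}
v\text{ is a relation in }G\iff vJ=u\rho\ \text{ for some }u\in\ell^2G .
\end{equation}
Each generator occurs twice in the relator, so $\rho_i=\pm a_i\pm b_i$ with $a_i,b_i\in G$. Put $s_i=a_ib_i^{-1}$. The tiles sharing an edge with $g\Delta$ are the $gs_i^{\pm1}\Delta$, so the $s_i$ generate $G$. Since $(u\rho_i)(ga_i)=\pm u(g)\pm u(gs_i)$, we have
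\begin{equation}\label{grad}
\big|\,|u(g)|-|u(gs_i)|\,\big|\leqslant|(u\rho_i)(ga_i)| ,
\end{equation}
and the same holds over any quotient of $G$.

\begin{lem}\label{transfer}
Lemma~\ref{basic} and Propositions~\ref{formal} and~\ref{average} remain true when $G$ is a surface group with $\chi(G)<0$.
\end{lem}

\begin{proof}
The proofs of the two propositions use nothing about $G$ beyond countability, residual finiteness and Lemma~\ref{basic}. So we only have to prove that lemma.

(i) By~\eqref{grad} and (S3) with $f=|u|$, we have $\|u\|^2\leqslant C\|u\rho\|^2$. So $(\ell^2G)\rho$ is closed, and by~\eqref{rel} so is the space of relations.

(ii) Let $W$ be as before, and let $v$ be a relation supported on $L$. Write $vJ=u\rho$; we show that $u\in W$. The coordinates of $vJ$ lie in $W$. So by~\eqref{grad}, $|u(g)|=|u(gs_i)|$ for all $i$ and all $g$ outside finitely many cosets of $L$. Delete those cosets from the connected, locally finite graph with vertices $Lg$ and edges joining $Lg$ to $Lgs_i$. Finitely many components remain. If $Lg$ lies in an infinite one, then lifting paths to $G$ shows that $|u|$ takes the value $|u(g)|$ infinitely often, so $u(g)=0$. Hence $u\in W$, and in $W\otimes_{\Z G}I_G$ we have
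$$
\sum_jv_j\otimes(h_j-1)=\sum_iu\rho_i\otimes(x_i-1)=u\otimes\sum_i\rho_i(x_i-1)=0 .
$$
The retraction $I_G\to I_L$ finishes the proof as before.
\end{proof}

\begin{prop}\label{single}
Let $G$ be a surface group with $\chi(G)<0$, and let $\phi\neq\mathrm{id}$ be an endomorphism such that $H=\fix\phi$ is not cyclic. Then $H$ is free and independent in $G$.
\end{prop}

\begin{proof}
Suppose first that $\phi$ is an automorphism. As $H$ is not cyclic, it contains elements with different axes, so $\bar\phi$ fixes three points of the circle. It is then increasing on each of the three arcs between them, and all its periodic points are fixed. If $P=\per\phi$ had finite index, every $g\neq1$ would have a positive power in $P$, so $g^+$ would be periodic and hence fixed. By (S4) this would force $\phi=\mathrm{id}$. Thus $P$ has infinite index and is free. In view of Lemma~\ref{transfer}, the proof of Corollary~\ref{injective} now applies word for word.

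Otherwise $\phi(G)$ is free, by (S1). As in the proof of Theorem~\ref{main free}, for large $k$ the subgroup $H$ is independent in the free group $E=\phi^k(G)$, and $\beta=\phi^k\colon G\to E$ fixes $H$ pointwise. Let $J$ be a Jacobian of a basis $h_1,\dots,h_m$ of $H$ relative to the $x_i$, and let $M$ be $J$ with the row $\rho$ appended. Then $M$ is a Jacobian of $(h_1,\dots,h_m,1)$, and so is $\beta(M)$, relative to the $\beta(x_i)$.

Suppose that $(v,u)\beta(M)=0$, with $v\in(\ell^2E)^m$ and $u\in\ell^2E$. By~\eqref{chain}, $v$ is a relation in $E$ among the $h_j$, so $v=0$. Then $u\beta(\rho)=0$, and~\eqref{grad} shows that $|u|$ is constant on the infinite group $E$. So $u=0$, and we have shown that $\nu_E(M)=0$.

If $E_0$ has index two in $E$, then $\chi(\beta^{-1}(E_0))\leqslant-2$. By (S2), Lemma~\ref{lift} applies, and gives $\nu_G(M)=0$. By~\eqref{rel}, the $h_j$ have no non-zero relation in $G$, so $H$ is independent by Proposition~\ref{formal}(i).
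\end{proof}

\begin{thm}\label{main surface}
If $G$ is a surface group and $\B\subseteq\edo(G)$, then $\fix\B$ is inert in $G$.
\end{thm}

\begin{proof}
If $\chi(G)\geqslant0$, then $G$ is trivial, $\Z/2\Z$, $\Z^2$ or the Klein bottle group. Each of these is cyclic-by-cyclic, so all its subgroups have rank at most $2$. The inequality $\rk(K\cap\fix\B)\leqslant\rk(K)$ therefore holds when $\rk(K)=2$, and it is clear when $K$ is cyclic.

Let $\chi(G)<0$. The whole group and its cyclic subgroups (including the trivial one) are inert, so we may assume that $\fix\B$ is proper and not cyclic. Discard the identity from $\B$. By Proposition~\ref{single}, $\fix\B$ is the intersection of a non-empty family of independent free subgroups. By Lemma~\ref{transfer} and Proposition~\ref{formal}(iii) and (ii), it is independent and inert.
\end{proof}

\begin{cor}\label{final}
If $\Sigma$ is any compact connected surface and $\B\subseteq\edo(\pi_1\Sigma)$, then $\fix\B$ is inert, and in particular compressed, in $\pi_1\Sigma$.
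\end{cor}

\begin{proof}
If $\Sigma$ has boundary, then $\pi_1\Sigma$ is free of finite rank and Theorem~\ref{main free} applies. If $\Sigma$ is closed, Theorem~\ref{main surface} applies.
\end{proof}

This proves Theorem~\ref{ZVW}. It also contains Theorems~2.1 and~3.6 of~\cite{ZVW}, which give the inequality $\rk(K\cap\fix\B)\leqslant\rk(K)$ under an additional hypothesis on $K$.

\end{document}
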